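\documentclass[letterpaper,reqno,12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\env}{\mathrm{Env}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title[Pluricanonical forms and polarized endomorphisms]
{Poles of pluricanonical forms on varieties admitting a polarized endomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we give a short proof of Yoshikawa's theorem that a normal complex projective variety with a non-invertible polarized endomorphism has valuative log canonical singularities.
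The proof rests on the ramification formula and one comparison of degrees.
It also applies to pairs and to int-amplified endomorphisms.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon X\to X$ be a non-invertible polarized endomorphism of a normal complex projective variety, so that $f^*H\sim qH$ for an ample Cartier divisor $H$ and an integer $q\geq 2$.
When $K_X$ is $\Q$-Cartier, $X$ is log canonical by a theorem of Broustet and H\"oring \cite[Corollary 1.3]{BH}.
For arbitrary $K_X$, they proposed the following statement.

\begin{conj}[{cf.\ \cite[Conjecture 1.5]{BH}}]\label{conj}
In this situation, the log canonical model $\mu\colon Y\to X$, if it exists, contracts no divisor.
\end{conj}

Yoshikawa \cite{Yos} settled this conjecture.
He defined \emph{valuative log canonical singularities} by putting the nef envelope of \cite{BdFF} in place of the pullback of $K_X$ (see Definition \ref{def:vlc}), and he obtained the next theorem.
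Our purpose is to give it a simpler proof.

\begin{thm}[{Theorem \ref{thm:main}; \cite[Theorems 1.4 and 5.2]{Yos}}]\label{thm:intro}
Every normal complex projective variety with a non-invertible polarized endomorphism has valuative log canonical singularities, and Conjecture \ref{conj} holds.
\end{thm}

The proofs in \cite{BH} and \cite{Yos} both take an irreducible component of the locus where the conclusion fails, show that it is totally invariant under an iterate, and study the endomorphism at its generic point.
Broustet and H\"oring lift this endomorphism to the log canonical model, which is provided by the minimal model program.
Yoshikawa shows that a local volume modeled on that of \cite{BdFF} vanishes.
This requires log resolutions, Izumi's theorem, and the negativity lemma and intersection theory for nef $b$-divisors.

We use none of these tools, and we do not look for an invariant subvariety.
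It suffices to show that an $m$-canonical form without poles on an open subset of $X$ has poles of order at most $m$ over that subset, on every birational model $\pi\colon Y\to X$.
Suppose that it has a worse pole along a prime divisor $E\subset Y$.
\begin{itemize}
\item By the ramification formula, its pullback by $f^k$ has such a pole along every divisor above $E$.
\item Comparison with the form $dx_1/x_1\wedge\dots\wedge dx_n/x_n$ bounds the excess of all these poles by one divisor on $X$, independent of $k$, which we may take to be $mH$.
\item Since $(f^k)^*H\sim q^kH$, taking degrees gives $q^k\deg E\leq m\deg\pi^*H$ for all $k$. This is absurd.
\end{itemize}

The first step is the computation in \cite[Proposition 5.20]{KM}, which \cite{BH} and \cite{Yos} use to prove total invariance.
The closest relative of the last step that we know is \cite[Lemma 3.5 and Theorem 3.6]{Yos26}, where the values of valuations on iterated pushforwards of the ramification divisor are bounded by degrees.
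There log canonicity is an input, taken from Chang and Zhang \cite{CZ}.
Our point is that, after the second step, a degree estimate proves log canonicity itself.

In Section \ref{sec:pairs}, the same argument gives the extension to pairs and int-amplified endomorphisms in \cite[Corollary 7.5]{Yos}, and it allows fractional boundaries as well.
The argument is global: the separate results for local rings and non-projective varieties \cite[Theorems 1.3 and 5.1]{Yos} are neither used nor reproved.

\section{Pluricanonical forms and log discrepancies}

In this section, we write the definition of valuative log canonical singularities in terms of forms, and we prove two lemmas on their poles.

\subsection{Valuative log canonical singularities}

\begin{conv}
From now on, $X$ is a normal complex projective variety of dimension $n\geq1$.
A \emph{birational model} is a projective birational morphism $\pi\colon Y\to X$ from a normal variety.
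A prime divisor $E$ on such a $Y$ is said to be \emph{over} an open subset $U\subset X$ if $\pi(E)$ meets $U$.
We fix a transcendence basis $x_1,\dots,x_n$ of $\C(X)$ over $\C$ and put
\[
\omega:=\frac{dx_1}{x_1}\wedge\dots\wedge\frac{dx_n}{x_n}\neq0,
\qquad K_X:=\dv_X(\omega),\qquad K_Y:=\dv_Y(\omega).
\]
\end{conv}

\begin{defn}
Let $m\geq1$.
An \emph{$m$-canonical form} on a normal variety $Y$ of dimension $n$ is a nonzero element $\sigma$ of $(\Omega^n_{\C(Y)/\C})^{\otimes m}$.
It is \emph{regular} on an open subset $U$ if $\dv_Y(\sigma)|_U\geq0$.
Its \emph{weight} along a prime divisor $E\subset Y$ is the integer
\[
w_E(\sigma):=\ord_E(\sigma)+m.
\]
We identify forms on $X$ with forms on its birational models.
\end{defn}

The name is borrowed from the weight functions of Musta\c{t}\u{a} and Nicaise \cite{MN}.

\begin{defn}[{\cite[Definition 2.3]{BdFF}, \cite[Definitions 4.1 and 4.3]{Yos}}]\label{def:vlc}
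Let $E$ be a prime divisor on a birational model $\pi\colon Y\to X$, and let $\xi$ be the generic point of $\pi(E)$.
The \emph{nef envelope} of a $\Q$-Weil divisor $D$ on $X$ has coefficient
\[
\ord_E\env_X(D):=-\lim_{m\to\infty}\frac1m\min\{\ord_E(h)\mid 0\neq h\in\sO_X(mD)_\xi\}
\]
along $E$, where $m$ runs over the positive integers with $mD$ integral.
We put
\[
A_X^+(E):=\ord_E(K_Y)+1-\ord_E\env_X(K_X).
\]
The variety $X$ has \emph{valuative log canonical singularities} if $A_X^+(E)\geq0$ for every exceptional prime divisor $E$ on every birational model.
\end{defn}

A nonzero function $h$ belongs to $\sO_X(mK_X)_\xi$ exactly when $h\omega^{\otimes m}$ is regular near $\xi$.
Hence the definition reads
\begin{equation}\label{eq:A}
A_X^+(E)=\lim_{m\to\infty}\frac1m
\min\{w_E(\sigma)\mid \sigma\text{ is $m$-canonical and regular near }\xi\}.
\end{equation}
The same holds with any nonzero top form in place of $\omega$, so our choice of $K_X$ is harmless.

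\subsection{Two properties of weights}

For a finite surjective morphism $g\colon Z\to Y$ of normal varieties and a prime divisor $E\subset Y$, we write $g^*E=\sum e_FF$.
Here $F$ runs over the prime divisors with $g(F)=E$, and $e_F$ is the ramification index.
Recall that $g_*g^*E=(\deg g)E$.

\begin{lem}[Ramification formula]\label{lem:ram}
With this notation, every $m$-canonical form $\sigma$ on $Y$ satisfies
\[
w_F(g^*\sigma)=e_F\,w_E(\sigma).
\]
If $\sigma$ is regular on $U$, then $g^*\sigma$ is regular on $g^{-1}(U)$.
\end{lem}

\begin{proof}
In suitable analytic coordinates at a general point of $F$, the map $g$ is $(t,y_2,\dots,y_n)\mapsto(t^{e_F},y_2,\dots,y_n)$.
Thus $\ord_F(g^*\sigma)=e_F\ord_E(\sigma)+m(e_F-1)$, which gives both assertions.
\end{proof}

\begin{lem}\label{lem:bound}
Let $H$ be a Cartier divisor on $X$ with $H\geq K_X$, and let $\tau$ be an $m$-canonical form regular on an open subset $V\subset X$.
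Then for every birational model $\rho\colon Z\to X$ and every prime divisor $F\subset Z$ over $V$, we have
\[
w_F(\tau)\geq-m\ord_F(\rho^*H).
\]
\end{lem}

\begin{proof}
Let $t$ be a uniformizer of $\sO_{Z,F}$, and write $x_i=u_it^{a_i}$ with $u_i$ a unit.
Then $dx_i/x_i=du_i/u_i+a_i\,dt/t$.
Since $dt\wedge dt=0$, the form $\omega$ has at most a simple pole along $F$, that is, $w_F(\omega)\geq0$.

Now write $\tau=h\omega^{\otimes m}$.
On $V$ we have $\dv(h)+mH\geq\dv_X(\tau)\geq0$.
As $X$ is normal, $\dv(h)+mH$ is an effective Cartier divisor on $V$, so its pullback to $\rho^{-1}(V)$ is effective.
Therefore
\[
w_F(\tau)=\ord_F(h)+m\,w_F(\omega)\geq\ord_F(h)\geq-m\ord_F(\rho^*H).\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

In this section, we first prove the statement about forms and then read off Theorem \ref{thm:intro}.

\begin{thm}\label{thm:forms}
Suppose that $X$ has a non-invertible polarized endomorphism $f$.
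Let $\sigma$ be an $m$-canonical form regular on an open subset $U\subset X$.
Then $w_E(\sigma)\geq0$ for every birational model $\pi\colon Y\to X$ and every prime divisor $E\subset Y$ over $U$.
\end{thm}

\begin{proof}
Take an ample Cartier divisor $H$ with $f^*H\sim qH$ and $q\geq2$.
Since $f^*H$ is ample, $f$ is finite and surjective.
If $P$ is the positive part of $K_X$, then $\sO_X(lH-P)$ has a nonzero section for $l\gg0$.
So, after replacing $H$ by a member of $|lH|$, we have $H\geq0$ and $H\geq K_X$.

Suppose that $w_E(\sigma)\leq-1$.
For $k\geq1$, let $Z$ be the normalization of the component of $X\times_{f^k,X,\pi}Y$ that dominates $X$.
In the commutative diagram
\[
\begin{CD}
Z @>{g}>> Y\\
@V{\rho}VV @VV{\pi}V\\
X @>{f^k}>> X,
\end{CD}
\]
$\rho$ is a birational model and $g$ is finite and surjective.
The form $(f^k)^*\sigma$, which is $g^*\sigma$ when viewed on $Z$, is regular on $V:=(f^k)^{-1}(U)\subset X$ by Lemma \ref{lem:ram}.
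Every component $F$ of $g^*E$ is over $V$, because $f^k(\rho(F))=\pi(E)$ meets $U$.
Lemmas \ref{lem:ram} and \ref{lem:bound} therefore give
\[
e_F\leq-e_F\,w_E(\sigma)=-w_F(g^*\sigma)\leq m\ord_F(\rho^*H).
\]
Since $\rho^*H$ is effective, this means that
\begin{equation}\label{eq:div}
g^*E\leq m\,\rho^*H.
\end{equation}

Fix an ample Cartier divisor $L$ on $Y$, independent of $k$.
The divisor $g^*L$ is ample, and $q^k\rho^*H\sim\rho^*(f^k)^*H=g^*\pi^*H$.
Hence \eqref{eq:div} yields
\begin{equation}\label{eq:deg}
q^k\,g^*E\cdot(g^*L)^{n-1}\leq m\,g^*\pi^*H\cdot(g^*L)^{n-1}.
\end{equation}
Applying the projection formula and dividing by $\deg g$, we obtain
\[
q^k\,(E\cdot L^{n-1})\leq m\,(\pi^*H\cdot L^{n-1}).
\]
The right-hand side does not depend on $k$, and $E\cdot L^{n-1}>0$.
This is a contradiction for large $k$.
\end{proof}

For a birational model $\mu\colon Y\to X$, let $E^\mu$ be the reduced exceptional divisor.
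Recall that $\mu$ is the \emph{log canonical model} if $(Y,E^\mu)$ is log canonical and $K_Y+E^\mu$ is $\mu$-ample.

\begin{thm}[Theorem \ref{thm:intro}]\label{thm:main}
If $X$ has a non-invertible polarized endomorphism, then its singularities are valuative log canonical.
If moreover $\mu\colon Y\to X$ is the log canonical model, then $E^\mu=0$.
\end{thm}

\begin{proof}
The first assertion is immediate from Theorem \ref{thm:forms} and \eqref{eq:A}.

For the second, we use the standard argument of \cite[Lemma 6.2]{KM}.
Put $D:=K_Y+E^\mu$.
For every $m\geq1$ we have
\[
\mu_*\sO_Y(mD+E^\mu)\subset\sO_X(mK_X)\subset\mu_*\sO_Y(mD).
\]
The first inclusion holds because $E^\mu$ is exceptional, and the second follows from Theorem \ref{thm:forms}.
Since $D$ is $\mu$-ample, $\sO_Y(mD+E^\mu)$ is $\mu$-generated for sufficiently large and divisible $m$.
It is then contained in $\sO_Y(mD)$, so $E^\mu=0$.
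\end{proof}

\section{Pairs admitting an int-amplified endomorphism}\label{sec:pairs}

In this section, we add a boundary and weaken the assumption on $f$.

\begin{defn}[{cf.\ \cite{Meng} and \cite[Section 7]{Yos}}]
A surjective endomorphism $f$ of $X$ is \emph{int-amplified} if there is an ample Cartier divisor $H$ with $f^*H-H$ ample.
Such an $f$ is finite, and $R_f$ denotes its ramification divisor.
For a $\Q$-Weil divisor $\Delta$ on $X$ and a prime divisor $E$ on a birational model $Y$, we put
\[
A^+_{X,\Delta}(E):=\ord_E(K_Y)+1-\ord_E\env_X(K_X+\Delta).
\]
\end{defn}

\begin{thm}\label{thm:pairs}
Let $f$ be an int-amplified endomorphism of $X$, and let $\Delta$ be an effective $\Q$-Weil divisor with $R_f+\Delta\geq f^*\Delta$.
Then $A^+_{X,\Delta}(E)\geq0$ for every prime divisor $E$ over $X$.
\end{thm}

\begin{proof}
For $m\Delta$ integral, call an $m$-canonical form $\sigma$ \emph{$\Delta$-regular} on $U$ if $\dv_X(\sigma)+m\Delta\geq0$ on $U$.
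Formula \eqref{eq:A} holds for $A^+_{X,\Delta}$ with $\Delta$-regular forms, so it suffices to prove the conclusion of Theorem \ref{thm:forms} for these forms.
Choose an ample Cartier divisor $H$ and a rational number $q>1$ with $f^*H-qH$ ample.
As before, we may assume that $H\geq0$ and $H\geq K_X+\Delta$.
Three points of the proof have to be checked.

First, if $\sigma$ is $\Delta$-regular on $U$, then $f^*\sigma$ is $\Delta$-regular on $f^{-1}(U)$, because
\[
\dv_X(f^*\sigma)+m\Delta=f^*\dv_X(\sigma)+m(R_f+\Delta)\geq f^*(\dv_X(\sigma)+m\Delta).
\]
By induction, the same is true for $f^k$.

Second, if $\tau=h\omega^{\otimes m}$ is $\Delta$-regular on $V$, then $\dv(h)+mH\geq0$ on $V$.
This is all that the proof of Lemma \ref{lem:bound} uses, so we again obtain \eqref{eq:div}.

Third, the divisor
\[
(f^k)^*H-q^kH=\sum_{j=0}^{k-1}q^{k-1-j}(f^j)^*(f^*H-qH)
\]
is ample.
Its pullback $g^*\pi^*H-q^k\rho^*H$ is nef, so \eqref{eq:div} still implies \eqref{eq:deg}, and we reach the same contradiction.
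\end{proof}

\begin{rem}
If $\Delta$ is reduced and $f^{-1}(\Delta)=\Delta$, then $R_f+\Delta-f^*\Delta$ has coefficient $(e_F-1)+1-e_F=0$ along each component $F$ of $\Delta$, and it agrees with $R_f$ elsewhere.
Thus Theorem \ref{thm:pairs} contains \cite[Corollary 7.5]{Yos}.
If $K_X+\Delta$ is $\Q$-Cartier, then $A^+_{X,\Delta}$ is the usual log discrepancy, and Theorem \ref{thm:pairs} says that $(X,\Delta)$ is log canonical.
This case is due to Chang and Zhang \cite[Theorem 1.8]{CZ}; see also \cite[Lemma 3.3]{Yos26}.
\end{rem}

\end{document}
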